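\documentclass[10pt,oneside,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spn}{span}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Analytic Subordination by Compression]{Analytic subordination in free
probability from a single compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Voiculescu's subordination theorems for freely
Markovian triples and for products of unitaries free over a subalgebra. The
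subordination function is obtained at each point of its domain by solving one
linear equation in a subspace of $L^2(M)$. The proof needs only the definition
of freeness and elementary Hilbert space theory.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent The compression of a bounded operator $T$ on a Hilbert space to a
closed subspace $K$ is the operator
\begin{equation*}
 T_K = PT|_K : K \to K,
\end{equation*}
where $P$ is the orthogonal projection onto $K$. This note shows that analytic
subordination, with amalgamation over any W$^*$-subalgebra, comes down to the
invertibility of one such compression.

Subordination entered free probability in \cite{entropyi}, where Voiculescu
showed, generically, that the Cauchy transform of a sum of two free
self-adjoint variables factors through the Cauchy transform of either summand.
Biane \cite{biane} lifted this to an identity for conditional expectations of
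resolvents, and treated products as well. Voiculescu proved the amalgamated
version for self-adjoint sums using the coalgebra of the free difference
quotient \cite{coalgebra}. From it he derived results for freely Markovian
triples and for unitaries, by two successive analytic continuations
\cite{markovian}. Curran \cite{curran} reproved these two results using
non-coassociative derivations, their closures, and a regularization by free
unitaries.

We prove both theorems in the form given in \cite{curran}. In the statements,
$M$ is a W$^*$-algebra with a faithful normal tracial state $\tau$, and
$1 \in B \subset M$ is a W$^*$-subalgebra. The remaining notation is recalled
in \ref{notation} and \ref{half}.

\begin{thm*}
If the unital $*$-subalgebras $A,C \subset M$ are free over $B$, then
\begin{equation*}
 E_{A \vee B}(a+c)^{-1} = (a+F(a,c))^{-1}
 \qquad (a \in \mb H_+(A),\ c \in \mb H_+(C))
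\end{equation*}
for a holomorphic map $F:\mb H_+(A) \times \mb H_+(C) \to B$.
\end{thm*}

\begin{thm*}
If $U,V \in M$ are unitaries with $B\langle U,U^*\rangle$ and
$B\langle V,V^*\rangle$ free over $B$, then
\begin{equation*}
 E_{B\langle U,U^*\rangle}\,UVb(1-UVb)^{-1} = UF(b)(1-UF(b))^{-1}
 \qquad (b \in \mb D(B))
\end{equation*}
for a holomorphic map $F:\mb D(B) \to \mb D(B)$ satisfying
$\norm{F(b)} \leq \norm{b}$.
\end{thm*}

Other approaches to such identities have appeared since. Lehner and
Szpojankowski \cite{boolean} shortened Biane's power series computation with
Boolean cumulants, and noted that their method also applies with amalgamation.
Belinschi, Mai and Speicher \cite{bms} constructed the $B$-valued subordination
functions as fixed points. Belinschi and Bercovici \cite{upgrading} deduced the
identity for conditional expectations, even without a trace, from the
additivity of the operator-valued $R$-transform applied to triangular
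$2\times 2$ matrices. In both \cite{boolean} and \cite{upgrading} the identity
is first proved locally, and is then continued analytically.

The argument below uses no derivations, cumulants, $R$-transforms, fixed point
theorems or analytic continuation. Its idea is as follows. Let
$K \subset L^2(M)$ be the closed span of the alternating centered words whose
last letter comes from $B \vee C$. By inverting $(a+c)_K$ we find $\xi \in K$
and $f \in L^2(B)$ with
\begin{equation*}
 (a+c)(1+\xi) = a+f.
\end{equation*}
Now multiply by $(a+c)^{-1}$ and apply $E_{A \vee B}$, which annihilates $\xi$.
The result is $1 = \left(E_{A \vee B}(a+c)^{-1}\right)(a+f)$, which is the
subordination formula.

The closest earlier work is Lenczewski's operator model of subordination
(\cite{additive}, \cite{multiplicative}), extended to the $B$-valued setting by
Liu \cite{liu} and by Jekel and Liu \cite{operad}. Our space
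$L^2(B) \oplus K$ is the amalgamated form of Lenczewski's ``s-free Fock
space'', and its invariance properties are part of Voiculescu's free product
construction \cite{symmetries}. Those papers use it to decompose free
convolutions and to realize subordination functions as transforms of operators.
Solving for $\xi$ is the classical Schur complement method, which Liu
\cite{liu} applies to reciprocal Cauchy transforms. So neither the subspace nor
the elimination is new. Our contribution is to observe that the single vector
identity displayed above gives the conditional expectation onto $A \vee B$
directly, on the whole domain, for sums and products alike.

There are four sections.

Section 1 does not involve freeness. It checks that the expectations of the two
kinds of resolvent are invertible.

Section 2 introduces $K$ and carries out the argument just described.

Sections 3 and 4 read off the theorems for freely Markovian triples and for
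unitaries.

\section{Expectations and Resolvents}

\noindent This section fixes notation and records two elementary estimates.

\begin{rmk}\label{notation}
We regard $M$ as a subspace of $L^2(M) = L^2(M,\tau)$, on which it acts by left
multiplication. The algebra generated by $A \cup B$ is written $A \vee B$, and
the one generated by $B$, $U$ and $U^*$ is written $B\langle U,U^*\rangle$.

For a $*$-subalgebra $1 \in N \subset M$, let $L^2(N)$ be its closure in
$L^2(M)$, and let $E_N$ be the $\tau$-preserving conditional expectation onto
$W^*(N)$. Then $E_N$ extends to the orthogonal projection onto $L^2(N)$, for
which we use the same symbol. In particular $M \cap L^2(B) = B$. We also have
\begin{equation}\label{module}
 E_N(x\zeta) = E_N(x)\zeta \qquad (x \in M,\ \zeta \in L^2(N)),
\end{equation}
since this holds for $\zeta \in N$ and both sides are continuous in $\zeta$.
\end{rmk}

\begin{rmk}\label{half}
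Put
\begin{equation*}
 \mb H_+(N) = \{x \in N : \im x \geq \epsilon \text{ for some } \epsilon > 0\},
 \qquad \mb D(N) = \{x \in N : \norm{x} < 1\}.
\end{equation*}
A bounded Hilbert space operator $T$ is invertible as soon as one of $\im T$,
$-\im T$, $\re T$ is at least some $\epsilon > 0$. Indeed, then
$|\langle T\zeta,\zeta\rangle| \geq \epsilon\norm{\zeta}^2$ for all $\zeta$, so
both $T$ and $T^*$ are bounded below.
\end{rmk}

\begin{lem}\label{resolvents}
Let $1 \in N \subset M$ be a $*$-subalgebra.
\begin{enumerate}
 \item If $T \in \mb H_+(M)$, then $E_N(T^{-1})$ is invertible.
 \item If $X \in \mb D(M)$, then $G = E_N\left((1-X)^{-1}\right)$ is
 invertible, and $\norm{1-G^{-1}} \leq \norm{X}$.
\end{enumerate}
\end{lem}

\begin{proof}\hfill
\begin{enumerate}
\item Let $R = T^{-1}$ and $\im T \geq \epsilon > 0$. Then
$-\im R = R^*(\im T)R \geq \epsilon\norm{T}^{-2}$. Hence
$-\im E_N(R) \geq \epsilon\norm{T}^{-2}$, and \ref{half} applies.

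\item Let $R = (1-X)^{-1}$ and $r = \norm{X}$. Since $R-1 = XR$, we have
$(R-1)^*(R-1) \leq r^2R^*R$, that is,
\begin{equation*}
 1+(1-r^2)R^*R \leq R+R^*.
\end{equation*}
Applying $E_N$ and using $G^*G \leq E_N(R^*R)$, we get the same inequality with
$G$ in place of $R$. Thus $\re G \geq 1/2$, so $G$ is invertible, and
$(G-1)^*(G-1) \leq r^2G^*G$. Multiplying by $(G^{-1})^*$ on the left and by
$G^{-1}$ on the right gives $\norm{1-G^{-1}} \leq r$. \qedhere
\end{enumerate}
\end{proof}

\section{An invariant subspace in free probability}

\noindent Throughout this section $1 \in A,C \subset M$ are $*$-subalgebras
which are free over $B$. We construct the subspace $K$ and reduce subordination
to the invertibility of a compression.

\begin{rmk}\label{words}
Write $A_1 = A \vee B$, $A_2 = B \vee C$ and $A_i^\circ = A_i \cap \Ker E_B$.
Freeness over $B$ means that $E_B(x_1\dotsb x_n) = 0$ whenever $n \geq 1$ and
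the letters $x_j$ are taken alternately from $A_1^\circ$ and $A_2^\circ$. For
$i = 1,2$, let $W_i$ be the set of such products with first letter taken from
$A_i^\circ$ and last letter taken from $A_2^\circ$. Thus
\begin{equation*}
 W_1 = A_1^\circ W_2, \qquad W_2 = A_2^\circ\left(\{1\} \cup W_1\right).
\end{equation*}
Let $K$ be the closed linear span of $W_1 \cup W_2$ in $L^2(M)$, and let $P$ be
the orthogonal projection onto $K$. By freeness $K \perp L^2(B)$, and we set
$H = L^2(B) \oplus K$.
\end{rmk}

\begin{lem}\label{invariant}
We have $A_1K \subset K$, $A_2H \subset H$ and $E_{A_1}K = 0$.
\end{lem}

\begin{proof}
Since $A_i = B+A_i^\circ$ and $BW_i = W_i$, the relations in \ref{words} give
\begin{equation*}
 \spn(W_1 \cup W_2) = \spn A_1W_2, \qquad
 B+\spn(W_1 \cup W_2) = \spn A_2\left(\{1\} \cup W_1\right).
\end{equation*}
The first space is therefore a left $A_1$-module, and the second a left
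$A_2$-module. Their closures are $K$ and $H$, which proves the two inclusions.
Finally, for $\xi \in K$ and $a \in A_1$ we have
$\langle \xi,a\rangle = \langle a^*\xi,1\rangle = 0$, because $a^*\xi \in K$.
\end{proof}

\begin{prop}\label{main}
Let $a \in A_1$, $c \in A_2$ and $T = a+c$. If $T$, $E_{A_1}(T^{-1})$ and $T_K$
are invertible, then
\begin{equation*}
 \left(E_{A_1}(T^{-1})\right)^{-1}-a \in B.
\end{equation*}
\end{prop}

\begin{proof}
Choose $\xi \in K$ with $PT\xi = -Pc$, and put
\begin{equation*}
 f = c+T\xi = a\xi+c(1+\xi).
\end{equation*}
Then $f \in H$ by Lemma \ref{invariant}, and $Pf = 0$ by the choice of $\xi$.
Hence $f \in L^2(B)$.

Now $T(1+\xi) = a+f$, and this vector lies in $L^2(A_1)$. Since
$E_{A_1}\xi = 0$, equation \eqref{module} gives
\begin{equation*}
 1 = E_{A_1}(1+\xi) = E_{A_1}\left(T^{-1}(a+f)\right) = E_{A_1}(T^{-1})\,(a+f).
\end{equation*}
Therefore $\left(E_{A_1}(T^{-1})\right)^{-1}-a = f$. The left side is in $M$
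and the right side is in $L^2(B)$, so both are in $B$.
\end{proof}

\section{Subordination for freely Markovian triples}

\noindent For sums, the compression is invertible because it inherits a lower
bound on the imaginary part.

\begin{thm}\label{sums}
Suppose that the $*$-subalgebras $1 \in A,C \subset M$ are free over $B$. Then
some holomorphic map $F:\mb H_+(A) \times \mb H_+(C) \to B$ satisfies
\begin{equation*}
 E_{A \vee B}(a+c)^{-1} = (a+F(a,c))^{-1}
 \qquad (a \in \mb H_+(A),\ c \in \mb H_+(C)).
\end{equation*}
\end{thm}

\begin{proof}
By Lemma \ref{resolvents}(i), the formula
\begin{equation*}
 F(a,c) = \left(E_{A \vee B}\left((a+c)^{-1}\right)\right)^{-1}-a
\end{equation*}
defines a map from $\mb H_+(M) \times \mb H_+(M)$ to $M$ which satisfies the
required identity. It is holomorphic, being built from inversions and bounded
linear maps.

Let $a \in \mb H_+(A)$, $c \in \mb H_+(C)$ and $T = a+c$. Then
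$\im T \geq \epsilon$ for some $\epsilon > 0$, so $\im T_K \geq \epsilon$ on
$K$, and $T_K$ is invertible by \ref{half}. Proposition \ref{main} gives
$F(a,c) \in B$.
\end{proof}

\begin{rmk}
The proof also computes $F$. In Proposition \ref{main} we have
$Pc = c-E_B(c)$ and $f = E_B(f) = E_B(c+c\xi)$, so
\begin{equation*}
 F(a,c) = E_B(c)-E_B\left(c\,\left((a+c)_K\right)^{-1}(c-E_B(c))\right).
\end{equation*}
\end{rmk}

\section{Subordination for products of $B$-free unitaries}

\noindent For products, the compression is invertible because it lies at
distance less than $1$ from a unitary.

\begin{thm}\label{products}
Suppose that $U,V \in M$ are unitaries and that $B\langle U,U^*\rangle$ and
$B\langle V,V^*\rangle$ are free over $B$. Then some holomorphic map
$F:\mb D(B) \to \mb D(B)$ satisfies $\norm{F(b)} \leq \norm{b}$ and
\begin{equation*}
 E_{B\langle U,U^*\rangle}\,UVb(1-UVb)^{-1} = UF(b)(1-UF(b))^{-1}
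 \qquad (b \in \mb D(B)).
\end{equation*}
\end{thm}

\begin{proof}
We use Section 2 with $A = A_1 = B\langle U,U^*\rangle$ and
$C = A_2 = B\langle V,V^*\rangle$. For $b \in \mb D(B)$ put
\begin{equation*}
 G(b) = E_{A_1}\left((1-UVb)^{-1}\right), \qquad
 F(b) = U^*\left(1-G(b)^{-1}\right).
\end{equation*}
By Lemma \ref{resolvents}(ii), $F$ is a well-defined holomorphic map into $M$,
and $\norm{F(b)} \leq \norm{UVb} = \norm{b}$. We have $G(b) = (1-UF(b))^{-1}$,
and subtracting $1$ from both sides gives the stated identity.

To see that $F(b) \in B$, take $a = U^*$ and $c = -Vb$. Then
$T = a+c = U^*(1-UVb)$ is invertible, and so is $E_{A_1}(T^{-1}) = G(b)U$. By
Lemma \ref{invariant} both $U$ and $U^*$ preserve $K$, so $U^*|_K$ is a unitary
operator on $K$. Since $\norm{T_K-U^*|_K} \leq \norm{b} < 1$, the operator
$T_K$ is invertible. Proposition \ref{main} now gives
\begin{equation*}
 -F(b) = (G(b)U)^{-1}-U^* \in B. \qedhere
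\end{equation*}
\end{proof}

\begin{rmk}
The trace property served only to guarantee that the conditional expectations
exist. Both theorems hold, with the same proofs, for any faithful normal state
admitting state-preserving conditional expectations onto $B$ and $W^*(A_1)$.
\end{rmk}

\end{document}
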